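# Pathwise localization on twisted loop spaces, to all orders and for entire chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu and Miehe showed that, on finite chains, the random integrand of the loop space Chern character of a spin manifold converges in $L^q$ as $t\to0$. We show that it is almost surely a smooth function of $\sqrt t$ up to $t=0$, simultaneously for all entire chains, and that it has a complete expansion in every $L^q$. The convergence rate and the factorial growth condition are sharp. The result also holds for loops twisted by an isometry, where the integrand localizes at the fixed point set. In addition, we determine the exact range of validity of their fermionic Dyson expansion.

## 1. Known results and what is new

Güneysu and Miehe [GM] study the operators
$$\Phi^H_t(P_1,\dots,P_n)=\int_{0\le s_1\le\dots\le s_n\le t}e^{-s_1H}P_1e^{-(s_2-s_1)H}\cdots P_ne^{-(t-s_n)H}\,ds$$
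and prove two main theorems.

**(I) Dyson expansion** [GM, Thm. 2.4]. Let $H\ge0$ be self-adjoint, and let $P_j(H+1)^{-a_j}$ be bounded for some $a_j<1$. Then $\Phi^H_t$ is a matrix element of an analytic semigroup on $n2^n$ copies of the Hilbert space.

**(II) Stochastic localization** [GM, Thm. 4.1]. On a closed spin manifold, the loop space Chern character is the integral of the mean of a functional $F_{x;t}$ of Brownian loops. For each finite chain, $F_{x;t}$ converges in every $L^q$ as $t\to0$, uniformly in $x$. The mean of the limit is the Duistermaat–Heckman density. No rate is given.

To my knowledge, (II) is still the strongest localization result for this character at the level of loops. The other relevant results are as follows.

- At the level of expectations, Güneysu–Ludewig [GL] and Ludewig–Yi [LY] proved the untwisted localization formula for entire cycles.
- Hanisch–Ludewig [HL] and Boldt–Güneysu [BG] gave stochastic representations of the character.
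- Ponge–Wang [PW] computed the short-time limit of the equivariant JLO cocycle, whose entries are functions rather than forms.

**New results.** Theorem 1 strengthens (II) in three ways.

1. It covers all *entire* chains. These include the Bismut–Chern characters, which are infinite chains and so lie outside (II).
2. It replaces the existence of an $L^q$ limit by *almost sure smoothness* in $(\sqrt t,x)$ and a complete $L^q$ expansion, with the sharp rate $\sqrt t$.
3. It covers *twisted loops* $\gamma(1)=g\gamma(0)$. The limit is a random Atiyah–Segal–Singer fixed point density.

Theorem 2, which is elementary, replaces the hypothesis of (I) by a necessary and sufficient one. It also replaces $n2^n$ by the optimal number $n+1$.

**Borrowed ideas.** The use of Lévy's area for index and fixed point densities is due to Bismut [Bi]; see also [Hs]. Expanding diffusions in $\sqrt t$ goes back to Azencott [Az] and Watanabe [Wa]. The rescaling of the Clifford algebra is Getzler's (see [BGV]). Triangular dilations of matrix integrals appear in Van Loan [VL].

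The additional ingredient here is a bound $C^{n+1}/\sqrt{n!}$ for every parameter derivative of the $n$-fold iterated integrals along the bridge.

## 2. Statements

### Chains

Let $X$ be a closed connected Riemannian spin manifold of even dimension $d$, with spinor bundle $\Sigma$ and Dirac operator $D$. Let $\mathbf c$ be the quantization map from forms to $\operatorname{End}\Sigma$. Our conventions are
$$\mathbf c(\xi)^2=-|\xi|^2\quad(\xi\in T^*X),\qquad \operatorname{str}\mathbf c(\eta)=(-2i)^{d/2}[\eta]_X .$$
For an oriented submanifold $Y$, the symbol $[\eta]_Y$ denotes the coefficient of $\mathrm{vol}_Y$ in $\eta|_Y$.

Put $\mathbf c_\varepsilon(\eta)=\varepsilon^{\deg\eta}\mathbf c(\eta)$. Define a product $*$ on forms by $\mathbf c_\varepsilon(\eta*\eta')=\mathbf c_\varepsilon(\eta)\mathbf c_\varepsilon(\eta')$. It is polynomial in $\varepsilon^2$ and equals $\wedge$ at $\varepsilon=0$.

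Let $\Omega_{\mathbb T}=\Omega(X)\oplus\Omega(X)$, with elements $\omega=(\omega',\omega'')$. The space $\mathsf C$ of *entire chains* $\alpha=(\alpha_n)$ is the completion of $\bigoplus_n\Omega_{\mathbb T}^{\otimes(n+1)}$ for the seminorms
$$\|\alpha\|_{k,M}=\sum_{n\ge0}\frac{M^{n+1}}{\sqrt{n!}}\,\pi_k(\alpha_n).$$
Here $\pi_k$ is the projective tensor norm of the $C^k$ norm. This is the growth condition of [GL]. Restriction to constant loops is the map
$$\operatorname{res}(\omega_0,\dots,\omega_n)=\frac{(-1)^n}{n!}\,\omega_0'\wedge\omega_1''\wedge\dots\wedge\omega_n''.$$

As in [GM], using graded commutators, put
$$P(\omega)=[\varepsilon D,\mathbf c_\varepsilon(\omega')]-\mathbf c_\varepsilon(d\omega')+\mathbf c_\varepsilon(\omega''),\qquad P(\omega_1,\omega_2)=(-1)^{\deg\omega_1'}\mathbf c_\varepsilon(\omega_1'\wedge\omega_2'-\omega_1'*\omega_2'),$$
$$K_\varepsilon(\omega_0,\dots,\omega_n)=\mathbf c_\varepsilon(\omega_0')\sum_{(I_1,\dots,I_m)}(-1)^m\,\Phi_1^{\varepsilon^2D^2}\big(P(\omega_{I_1}),\dots,P(\omega_{I_m})\big).$$
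The sum runs over partitions of $(1,\dots,n)$ into consecutive blocks of length 1 or 2. For $n=0$ the sum is $e^{-\varepsilon^2D^2}$.

Let $g$ be an orientation-preserving isometry together with a lift to the spin structure. Define
$$\mathrm{Ch}^g_\varepsilon(\alpha)=\operatorname{Str}\big(gK_\varepsilon(\alpha)\big).$$
For $g=1$ this is the character of [GM] at $t=2\varepsilon^2$.

### The random integrand

Let $p_t$ be the kernel of $e^{t\Delta}$. Embed $X$ isometrically in a Euclidean space, and let $W$ be a standard Brownian motion in that space. Let $V_i$ be the tangential projections of the coordinate fields.

For $0<\varepsilon<1$, $x\in X$ and $y=g^{-1}x$, solve
$$dB_s=\varepsilon\big(\sqrt2\,V_i(B_s)\circ dW^i_s+h_s\,ds\big),\qquad h_s=2\varepsilon\nabla\log p_{\varepsilon^2(1-s)}(B_s,x),\qquad B_0=y.\tag{1}$$
This is the Brownian bridge from $y$ to $x$ for the generator $\varepsilon^2\Delta$ [Hs, §5.4]. In particular $B_1=gB_0$. All these bridges are driven by the same $W$.

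Let $\tau_s$ be parallel transport along $B$, and put $\bar\eta_s=\tau_s^{-1}\eta(B_s)$. The antidevelopment of $B$ is $\varepsilon w$, where $dw=\tau^{-1}(\sqrt2V_i\,dW^i+h\,ds)$. Define form-valued Itô processes by
$$\begin{aligned}
d\psi_j&=-\varepsilon\,\iota_{dw}\bar\omega_j'+\big(\varepsilon^2\,\overline{d^*\omega_j'}+\bar\omega_j''\big)ds,\\
d\chi_j&=(-1)^{\deg\omega'_{j-1}}\big(\bar\omega_{j-1}'\wedge\bar\omega_j'-\bar\omega_{j-1}'*\bar\omega_j'\big)ds,\\
dJ^j&=-J^{j-1}*d\psi_j-J^{j-2}*d\chi_j,
\end{aligned}\tag{2}$$
with $J^{-1}=0$, $J^0=1$, and $J^j_0=0$ for $j\ge1$. Set
$$F_\varepsilon(x;\omega_0,\dots,\omega_n)=p_{\varepsilon^2}(y,x)\,e^{-\frac{\varepsilon^2}4\int_0^1\mathrm{scal}(B_s)ds}\operatorname{str}\Big(g\,\mathbf c_\varepsilon\big(\omega_0'(y)*J_1^n\big)\,\tau_1^{-1}\Big).\tag{3}$$
Proposition 4 below extends $F_\varepsilon$ and $\mathrm{Ch}^g_\varepsilon$ to $\mathsf C$ and shows that $\mathrm{Ch}^g_\varepsilon=\int_X\mathbb EF_\varepsilon$.

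For $g=1$, (3) is the functional $F_{x;t}$ of [GM], up to one normalization. That paper prints $(-2)^m$ where the rescaling gives $(-1/2)^m$. This multiplies $\psi_j$ and $\chi_j$ by 4 and accounts for the factor $2^{2n}$ there. The proofs of (a)–(c) below apply unchanged to that variant, with the limit multiplied by $4^n$.

### The fixed point set

Let $Y$ be a component of the fixed point set $X^g$, of dimension $d_0$. Let $N$ be its normal bundle, of rank $d_1$. Both numbers are even. Put $\delta_Y=2^{-d_1/2}\det^{1/2}(1-g^N)$.

At $x_0\in Y$ the lift $g$ lies in $\mathrm{Spin}(N_{x_0})$. Its top Clifford component is $\delta_Y\mathbf c(\mathrm{vol}_N)$ for exactly one orientation of $N$. Orient $Y$ by $\mathrm{vol}_X=\mathrm{vol}_Y\wedge\mathrm{vol}_N$. In rank zero, an orientation is a sign.

Let $R$, $R^Y$, $R^N$ be the curvature 2-forms of $TX$, $TY$, $N$. Put $\hat A(Y)=\det^{1/2}\frac{R^Y/2}{\sinh(R^Y/2)}$.

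For $\nu\in N_{x_0}$, let $Z$ be the Euclidean bridge in $T_{x_0}X$ given by
$$dZ=\sqrt2\,V_i(x_0)\,dW^i+\frac{\nu-Z}{1-s}\,ds,\qquad Z_0=g^{-1}\nu .$$
Define the random 2-form $\mathcal A=\frac14\int_0^1\langle R_{x_0}Z,dZ\rangle$.

Throughout, $\|\cdot\|_q$ is the $L^q(\mathbb P)$ norm, with $1\le q<\infty$.

**Theorem 1.** There are $r,\gamma>0$ and, for each $Y$, a random field $G(\varepsilon,\nu;\alpha)$ on
$$\mathcal D=\{(\varepsilon,\nu)\in(-1,1)\times N:\ |\varepsilon\nu|<r\}$$
with the following properties.

**(a) Pathwise smoothness.** Almost surely, $\alpha\mapsto G(\cdot\,;\alpha)$ is a continuous linear map $\mathsf C\to C^\infty(\mathcal D)$. For every compact $K\subset N$ there is a random $\varepsilon_K>0$, with $1/\varepsilon_K$ in every $L^q$, such that for each $\varepsilon\in(0,1)$, $\nu\in K$ and $\alpha\in\mathsf C$,
$$\varepsilon^{d_1}F_\varepsilon(\exp\varepsilon\nu;\alpha)=G(\varepsilon,\nu;\alpha)\qquad\text{a.s. on }\{\varepsilon<\varepsilon_K\}.$$

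**(b) Complete expansion.** Put $G_j=\frac1{j!}\partial_\varepsilon^jG|_{\varepsilon=0}$. For all $k\ge1$ and $q$ there is $M$ such that, for all $(\varepsilon,\nu)\in\mathcal D$ with $\varepsilon>0$,
$$\Big\|\varepsilon^{d_1}F_\varepsilon(\exp\varepsilon\nu;\alpha)-\sum_{j<k}\varepsilon^jG_j(\nu;\alpha)\Big\|_q\le\varepsilon^ke^{-\gamma|\nu|^2}\|\alpha\|_{k+1,M}.$$
If $\operatorname{dist}(x,X^g)\ge r$, then $\|F_\varepsilon(x;\alpha)\|_q\le e^{-\gamma/\varepsilon^2}\|\alpha\|_{1,M}$.

**(c) The limit.** One has
$$G_0(\nu;\alpha)=(2\pi i)^{-d/2}\,\delta_Y\,e^{-|\nu-g\nu|^2/4}\,\big[\operatorname{res}(\alpha)\wedge e^{\mathcal A}\big]_Y,$$
$$\int_{N_{x_0}}\mathbb EG_0(\nu;\alpha)\,d\nu=\frac{1}{i^{d/2}(2\pi)^{d_0/2}}\left[\frac{\hat A(Y)\wedge\operatorname{res}(\alpha)}{\det^{1/2}(1-g^Ne^{-R^N})}\right]_Y .\tag{4}$$

**(d) The character.** There are continuous functionals $\mathrm{Ch}^g_{(j)}$ on $\mathsf C$ such that, for every $k\ge1$ and some $M=M(k)$,
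$$\Big|\mathrm{Ch}^g_\varepsilon(\alpha)-\sum_{j<k}\varepsilon^{2j}\mathrm{Ch}^g_{(j)}(\alpha)\Big|\le\varepsilon^{2k}\|\alpha\|_{2k+1,M}.$$
The leading term $\mathrm{Ch}^g_{(0)}(\alpha)$ is the integral of (4) over $X^g$.

**(e) Sharpness.** Let $g=1$. On every $X$ there are a finite chain and a point at which $F_\varepsilon$ tends to a constant with $L^q$ error of exact order $\varepsilon$. Hence no coupling of the bridges gives a better rate. On a flat torus, for each $\varepsilon$, there are a form $\omega_0$, a form $\omega$ and $c>0$ such that, with $n$ copies of $\omega$,
$$\|F_\varepsilon(x;\omega_0,\omega,\dots,\omega)\|_1\ge c^{n+1}/\sqrt{n!}\qquad\text{for all }n.$$

For $g=1$ we have $Y=X$ and $N=0$. The theorem then gives a version of $F$ such that, almost surely and for all entire $\alpha$ at once,
$$F_\varepsilon(\cdot\,;\alpha)\longrightarrow(2\pi i)^{-d/2}\big[\operatorname{res}(\alpha)\wedge e^{\mathcal A}\big]_X\qquad\text{in }C^\infty(X).$$
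Statement (II) follows from (b) with $k=1$, together with (4).

**Example.** Let $\mathsf e$ be a smooth projection-valued matrix function. Put $A=(2\mathsf e-1)d\mathsf e$, $\Theta=dA+A\wedge A$ and $\omega=(A,\Theta)$. The Bismut–Chern chain $\alpha=\sum_n\operatorname{tr}(\mathsf e,\omega,\dots,\omega)$ (see [GL]) satisfies $\pi_k(\alpha_n)\le C_k^{n+1}$, so it is entire. Its restriction is the Chern form $\operatorname{tr}(\mathsf e\,e^{-\Theta})$. Theorem 1 therefore localizes, path by path, the integrand for the index of a twisted Dirac operator.

### The Dyson expansion

Let $-H$ generate an analytic $C_0$-semigroup of angle $\vartheta$ on a Banach space $E$, and let $P_1,\dots,P_n$ be closed operators. Let $S_1,\dots,S_n$ be nonzero strictly upper triangular $m\times m$ matrices. Consider
$$\mathbf H=1\otimes H+\sum_j(1\otimes P_j)(S_j\otimes1)$$
on its natural domain in $\mathbb C^m\otimes E$. The operator of [GM] has this form with $m=n2^n$, once the basis of the exterior algebra is ordered by decreasing degree.

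**Theorem 2.**

(i) $-\mathbf H$ generates a $C_0$-semigroup if and only if $\operatorname{Dom}H\subset\operatorname{Dom}P_j$ for all $j$.

(ii) In that case the semigroup is analytic of angle $\vartheta$, and
$$e^{-t\mathbf H}=\sum_{k<m}(-1)^k\sum_{j_1,\dots,j_k}S_{j_1}\cdots S_{j_k}\otimes\Phi^H_t(P_{j_1},\dots,P_{j_k}).$$
The $\Phi_t^H$ are bounded operators. They are determined by $\Phi^H_t(\emptyset)=e^{-tH}$ and, for $f\in\operatorname{Dom}H$, by
$$\Phi^H_t(P_1,\dots,P_k)f=\int_0^te^{-sH}P_1\Phi^H_{t-s}(P_2,\dots,P_k)f\,ds .$$

(iii) For the matrix units $S_j=E_{j-1,j}$ of size $n+1$, the corner $(0,n)$ of $e^{-t\mathbf H}$ is $(-1)^n\Phi^H_t(P_1,\dots,P_n)$. If $m\le n$, no fixed matrix element of $e^{-t\mathbf H}$ has this property for all $H$ and $P_j$.

## 3. Proof of Theorem 2

*Sufficiency.* Put $\mathcal R(z)=(z+H)^{-1}$, and fix $\vartheta'<\vartheta$. For large $z$ with $|\arg z|\le\frac\pi2+\vartheta'$ we have $\|\mathcal R(z)\|\le C/|z|$. The closed graph theorem then gives $\|P_j\mathcal R(z)\|\le C$.

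The operator $Q(z)=\sum_j S_j\otimes P_j\mathcal R(z)$ satisfies $Q(z)^m=0$. Hence
$$(z+\mathbf H)^{-1}=\mathcal R(z)\sum_{k<m}(-Q(z))^k,$$
which has norm at most $C/|z|$. So $-\mathbf H$ generates an analytic semigroup of angle $\vartheta$. Contour integration gives the expansion in (ii), with
$$\Phi^H_t(P_1,\dots,P_k)=\frac1{2\pi i}\int e^{tz}\,\mathcal R(z)P_1\mathcal R(z)\cdots P_k\mathcal R(z)\,dz.$$
In particular, the corner formula in (iii) holds.

In the bidiagonal model of size $k+1$, take $f\in\operatorname{Dom}H$. The orbit $u(t)=e^{-t\mathbf H}(e_k\otimes f)$ is $C^1$, and it is continuous in the graph norm of $H$. It satisfies $u_0'=-Hu_0-P_1u_1$ with $u_0(0)=0$. Duhamel's formula gives the recursion. Under the hypotheses of (I), the iterated integrals satisfy the same recursion by Fubini's theorem.

*Necessity.* If $-\mathbf H$ is a generator, then for large $z>0$ the operator $z+\mathbf H$ is onto and $z+H$ is invertible. Let $e_k$ be the first basis vector with $S_je_k\ne0$, and let $f\in\operatorname{Dom}H$. Solve $(z+\mathbf H)u=e_k\otimes(z+H)f$.

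Back substitution gives $u_l=0$ for $l>k$, and $u_k=f$. Hence $(S_j\otimes1)u=S_je_k\otimes f$, which forces $f\in\operatorname{Dom}P_j$. Only surjectivity was used, so this also covers the possibly smaller domain chosen in [GM].

*Minimality.* Suppose a vector $v$ and a functional $\ell$ give the required matrix element. Take $H=0$ and let the $P_j$ be arbitrary matrices. Distinct words are linearly independent as functions of matrices of large size. So $\ell(S_{j_1}\cdots S_{j_k}v)$ equals 1 for the word $12\cdots n$ and 0 for every other word.

It follows that $\ell(S_1\cdots S_i\,S_{j+1}\cdots S_nv)=\delta_{ij}$ for $0\le i,j\le n$. This identity matrix factors through $\mathbb C^m$, so $m\ge n+1$. ∎

## 4. Factorial bounds along bridges

From now on, constants $C$ may depend on the geometry, on $q$, and on orders of differentiation. They never depend on $n$, $\lambda$, $\varepsilon$, $x$, $\nu$ or the forms.

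Call a progressive process $h$ on $[0,1)$ *$\rho$-admissible* if
$$\|h_s\|_q\le C_0(\sqrt q+\rho)(1-s)^{-1/2}\qquad\text{for all }q\ge1,$$
where $C_0$ depends only on the geometry.

**Lemma 3.** Let $h$ be $\rho$-admissible and let $\lambda\ge1$. Suppose $U$ takes values in a finite-dimensional Hilbert space and solves, on $[0,1)$,
$$dU=(A_iU+f_i)\,dW^i+(A_0U+f_0)\,ds,\qquad|A_i|\le\lambda,\quad|A_0|\le\lambda^2+\lambda|h|.$$
Suppose $\|U_0\|_{2q}$, $\|f_i(s)\|_{2q}$ and $\sqrt{1-s}\,\|f_0(s)\|_{2q}$ are all at most $L$. Then
$$\sup_{s<1}\|U_s\|_q\le L\,e^{C(\lambda^2+\lambda\rho)},$$
with $C$ independent of the dimension of the Hilbert space.

*Proof.* The variable $I=\int_0^1|h|\,ds$ satisfies $\|I\|_k\le2C_0(\sqrt k+\rho)$. Expanding the exponential gives
$$\mathbb Ee^{2q\lambda I}\le\sum_k\frac{(C\lambda)^k(k^{k/2}+\rho^k)}{k!}\le e^{C(\lambda^2+\lambda\rho)}.$$

Put $\hat U_s=e^{-\lambda\int_0^s|h|}U_s$. In Itô's formula for $|\hat U|^{2q}$, the exponential factor cancels the term $\lambda|h|$. By Young's inequality, the drift of $|\hat U|^{2q}$ is at most
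$$C\Big(\lambda^2+\frac1{\sqrt{1-s}}\Big)|\hat U|^{2q}+\frac{C\,|\sqrt{1-s}\,f_0|^{2q}}{\sqrt{1-s}}+C\sum_i|f_i|^{2q}.$$
Stopping, Gronwall's lemma and Fatou's lemma give $\|\hat U_s\|_{2q}\le Le^{C\lambda^2}$. Finally, $\|U_s\|_q\le\|e^{\lambda I}\|_{2q}\|\hat U_s\|_{2q}$. ∎

We use three standard facts about the heat kernel, for $0<t\le1$.

- **Gaussian bounds:** $C^{-1}t^{-d/2}e^{-C\operatorname{dist}^2/t}\le p_t\le Ct^{-d/2}e^{-\operatorname{dist}^2/5t}$.
- **Gradient bound** [Hs, Thm. 5.5.3]: $|\nabla\log p_t|\le C(\operatorname{dist}/t+t^{-1/2})$.
- **Strong asymptotics** [Lu, Thm. 1.1]: near the diagonal,
$$p_t(y,x)=(4\pi t)^{-d/2}e^{-\operatorname{dist}(y,x)^2/4t}a(t,y,x),\tag{5}$$
where $a>0$ is smooth up to $t=0$ and $a(0,x,x)=1$.

**Proposition 4.** Put $\rho=\operatorname{dist}(x,gx)/\varepsilon$. For every $q$ there is $M$ such that
$$\|F_\varepsilon(x;\alpha)\|_q\le\varepsilon^{-d}e^{-\rho^2/6}\|\alpha\|_{1,M}.\tag{6}$$
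Moreover, $\mathrm{Ch}^g_\varepsilon(\alpha)=\int_X\mathbb EF_\varepsilon(x;\alpha)\,dx$. Both therefore extend continuously from finite chains to $\mathsf C$.

*Proof.* We first show that the drift $h$ in (1) is $\rho$-admissible. The density of $B_s$ is
$$p_{\varepsilon^2s}(y,\cdot)\,p_{\varepsilon^2(1-s)}(\cdot,x)/p_{\varepsilon^2}(y,x).$$
It is at most $Ce^{C\rho^2}p_{\varepsilon^2(1-s)}(\cdot,x)$ for $s\ge\frac12$, and at most $Ce^{C\rho^2}p_{\varepsilon^2s}(y,\cdot)$ for $s\le\frac12$.

Put $Q_s=\operatorname{dist}(B_s,x)/(\varepsilon\sqrt{1-s})$. The Gaussian upper bound, with the triangle inequality when $s\le\frac12$, gives $\mathbb Ee^{Q_s^2/C}\le e^{C(1+\rho^2)}$. Hence $\|Q_s\|_q\le C(\sqrt q+\rho)$ with $C$ independent of $q$. The gradient bound gives $|h_s|\le C(1+Q_s)(1-s)^{-1/2}$, which proves admissibility.

Now normalize $\|\omega_j\|_{C^1}\le1$ and put
$$U=(J^0,\lambda J^1,\dots,\lambda^nJ^n).$$
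By (2), $U$ solves a homogeneous linear equation whose block matrices have at most two nonzero diagonals. Their operator norms therefore satisfy $|A_i|\le C\lambda$ and $|A_0|\le C(\lambda^2+\lambda|h|)$, independently of $n$. Lemma 3 gives
$$\|J^n_s\|_q\le\lambda^{-n}e^{C(\lambda^2+\lambda\rho)}\le e^{\rho^2/30}\lambda^{-n}e^{C\lambda^2}.$$
This persists at $s=1$, because the drift of $J^n$ is $O((1-s)^{-1/2})$ in every $L^q$. Choose $\lambda=\sqrt{n+1}$. Then
$$\lambda^{-n}e^{C\lambda^2}\le C^{n+1}/\sqrt{n!}.\tag{7}$$
Together with the upper bound for $p_{\varepsilon^2}$, this proves (6).

It remains to identify the mean. This is the Feynman–Kac formula of [BG] and [GM]; we include the argument to fix the constants. The Clifford relations give
$$P(\omega)=-2\varepsilon^2\mathbf c_\varepsilon(\iota_{e_a}\omega')\nabla_{e_a}+\mathbf c_\varepsilon(\varepsilon^2d^*\omega'+\omega'').$$
Consider the Laplace-type operator
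$$\mathbf L=\varepsilon^2D^2+\sum_jE_{j-1,j}\otimes P(\omega_j)+\sum_jE_{j-2,j}\otimes P(\omega_{j-1},\omega_j).$$
By Theorem 2, $K_\varepsilon=\mathbf c_\varepsilon(\omega_0')(e^{-\mathbf L})_{0n}$. Let $k_s$ be the smooth kernel of $(e^{-s\mathbf L})_{0n}$, and define the row vector
$$\mathcal M_s=e^{-\frac{\varepsilon^2}4\int_0^s\mathrm{scal}}\,\big(\mathbf c_\varepsilon(J_s^0),\dots,\mathbf c_\varepsilon(J^n_s)\big)\,\tau_s^{-1}.$$

First take the unconditioned process, with $h=0$. Itô's formula and $D^2=\nabla^*\nabla+\mathrm{scal}/4$ show that $t\mapsto\mathcal M_t(e^{-(s-t)\mathbf L}\mathbf f)(B_t)$ is a martingale for smooth $\mathbf f$. The first-order part of $P$ is produced by the bracket $d[w^a,w^b]=2\delta^{ab}ds$.

On $[0,s]$ with $s<1$, the bridge has density $p_{\varepsilon^2(1-s)}(B_s,x)/p_{\varepsilon^2}(y,x)$ relative to that process. So, for the bridge and a smooth spinor $f$,
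$$p_{\varepsilon^2}(y,x)\,\mathbb E[\mathcal M^n_sf(B_s)]=\int_Xk_s(y,x')f(x')\,p_{\varepsilon^2(1-s)}(x',x)\,dx'.$$
Letting $s\to1$ gives $p_{\varepsilon^2}(y,x)\,\mathbb E\mathcal M_1^n=k_1(y,x)$. Finally, $\operatorname{Str}(gK_\varepsilon)=\int\operatorname{str}\big(gK_\varepsilon(g^{-1}x,x)\big)dx$. ∎

## 5. A smooth local model

### Construction

Choose $r>0$ such that $10r$ is below the injectivity radius and the normal exponential map of $X^g$ is an embedding up to radius $2r$.

Let $\mu\in N_{x_0}$ with $|\mu|\le r$, and put $x=\exp\mu$. Define $\kappa_\mu(u)=\exp_x(\Pi u)$ for $u\in T_{x_0}X$, where $\Pi$ is parallel transport along the geodesic from $x_0$ to $x$. This is a normal chart centred at the endpoint of the bridge.

Let $\theta=(\varepsilon,\nu)\in\mathcal D$ and $\mu=\varepsilon\nu$. For $\varepsilon>0$ write $B=\kappa_\mu(\varepsilon z)$, as long as $B$ stays in the chart. By (5) and the Gauss lemma,
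$$h=-d\kappa_\mu(\zeta)+2\varepsilon\nabla\log a,\qquad\text{where }\zeta_s=\frac{z_s}{1-s}.$$
Equation (1) becomes
$$dz=\sigma_i(\mu,\varepsilon z)\,dW^i+\varepsilon\,b\big(\varepsilon^2(1-s),\mu,\varepsilon z\big)\,ds-\zeta\,ds,\qquad z_0=v.\tag{8}$$
Here $\sigma_i=\sqrt2\,d\kappa_\mu^{-1}(V_i)$ and $b=\Delta\kappa_\mu^{-1}+2\,d\kappa_\mu^{-1}(\nabla\log a)$ are smooth.

The initial value is $v=\varepsilon^{-1}\kappa_\mu^{-1}(g^{-1}x)$. Since $\kappa_\mu^{-1}(g^{-1}x)=(g^{-1}-1)\mu+O(|\mu|^2)$, the function $v$ extends smoothly to $\mathcal D$, and its derivatives grow polynomially in $|\nu|$. After decreasing $r$,
$$|\nu|/C\le|v|\le2|\nu|,\qquad v|_{\varepsilon=0}=g^{-1}\nu-\nu.\tag{9}$$
For $\varepsilon>0$, $|v|$ is the number $\rho$ of Proposition 4.

Trivialize all bundles by radial parallel transport from $x_0$. In this trivialization $g$ acts by its constant value at $x_0$. The inverse spinor transport $T=\tau^{-1}\in\mathrm{Spin}(T_{x_0}X)$ solves
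$$dT=\varepsilon\,T\,\Gamma(\mu,\varepsilon z)(\circ\,dz),\qquad T_0=1,\tag{10}$$
where $\Gamma$ is the connection form pulled back by $\kappa_\mu$. We have $\exp_{x_0}^{-1}\kappa_\mu(u)=\mu+u+O(|\mu|^2+|u|^2)$. The radial gauge expansion [BGV, Prop. 1.18] therefore gives
$$\Gamma(\mu,u)(\cdot)=\tfrac14\,\mathbf c\,\langle R(\mu+u),\cdot\,\rangle+O(|\mu|^2+|u|^2).\tag{11}$$

Take a radial cutoff in $u$ that equals 1 for $|u|\le3r$ and 0 for $|u|\ge4r$. Multiply by it every function of $u$ occurring in (2), (8), (10) and $dw$, as well as the scalar curvature. Leave the term $-\zeta\,ds$ in (8) unchanged.

From now on $z,\zeta,T,J$ denote the solutions of this modified system. It makes sense for all $\theta\in\mathcal D$, including $\varepsilon\le0$, and $T$ stays in the compact group $\mathrm{Spin}$. For $\varepsilon>0$, pathwise uniqueness and locality of stochastic integrals show that the modified and original processes agree almost surely on
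$$\mathcal E_\theta=\{\textstyle\sup_s|\varepsilon z_s|<3r\}.$$

Derivatives $\partial^\beta$ in $\theta$ are taken in finitely many charts of $Y$, with orthonormal frames of $TY$ and $N$.

### Derivatives up to the endpoint

**Lemma 5.** The processes $z,T,J^j$ depend smoothly on $\theta$ as elements of $L^q(\mathbb P;C[0,1])$, for every $q$. Let $|\beta|\le k$, $\|\omega_j\|_{C^{k+1}}\le1$ and $\lambda\ge1$. Then
$$\|\partial^\beta\zeta_s\|_q\le\frac{C(1+|\nu|)^C}{\sqrt{1-s}},\qquad\|\partial^\beta T_s\|_q\le e^{C(1+|\nu|)},\qquad\|\partial^\beta J^n_s\|_q\le\lambda^{-n}e^{C(\lambda^2+\lambda|\nu|)}.\tag{12}$$
Moreover, $\mathbb P(\mathcal E_\theta^c)\le C_l|\varepsilon|^l$ for every $l$, uniformly on $\mathcal D$.

*Proof.* We use the standard theorem on dependence on parameters (cf. [Kr, §2.8]). Suppose the coefficients of an SDE are smooth, are Lipschitz in the state, and have polynomially bounded derivatives, all locally uniformly in the parameter. Then the solution is smooth in the parameter with values in every $L^q(\mathbb P;C[0,s_0])$, and its derivatives solve the differentiated equations.

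For each $s_0<1$ this applies to $(z,T)$, after a cutoff in $T$ away from $\mathrm{Spin}$. The $J^j$ are iterated integrals, so they inherit this smoothness by the Burkholder–Davis–Gundy (BDG) and Hölder inequalities. We need bounds that are uniform as $s_0\to1$.

*The process $\zeta$.* By (8),
$$d\zeta=(1-s)^{-1}(\sigma_i\,dW^i+\varepsilon b\,ds),\qquad\zeta_0=v.$$
The functions $\sigma_i$ and $b$ are bounded. So the martingale part has bracket at most $C/(1-s)$, and hence has Gaussian tails. This gives
$$\|\zeta_s-v\|_q\le C_0\sqrt q\,(1-s)^{-1/2}.\tag{13}$$
In particular, $\zeta$ is $|\nu|$-admissible.

For $\beta\ne0$ we have
$$\partial^\beta[\sigma_i(\varepsilon\nu,\varepsilon z)]=\varepsilon(1-s)\,\partial_u\sigma_i\cdot\partial^\beta\zeta+\mathcal R_i.$$
The remainder $\mathcal R_i$ is bounded by a polynomial in $|\nu|$ and the lower-order derivatives of $z$. The same holds for $\varepsilon b$. The factor $1-s$ cancels the singularity in the top-order term.

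For $q\ge2$, induction on $|\beta|$ and the BDG inequality now give
$$\|\partial^\beta\zeta_s\|_q^2\le\frac{C(1+|\nu|)^C}{1-s}+C\int_0^s\|\partial^\beta\zeta_t\|_q^2\,dt.$$
Gronwall's lemma proves the first bound in (12). It follows that $\|\partial^\beta z_s\|_q\le C(1+|\nu|)^C$.

*The processes $T$ and $J$.* In Itô form, both $T$ and $U=(\lambda^jJ^j)_{j\le n}$ solve homogeneous linear equations as in Lemma 3. The $A_i$ are smooth functions of $(\varepsilon,s,\varepsilon\nu,\varepsilon z)$, and in the case of $U$ also of $T$. The coefficient $A_0$ is *affine in $\zeta$*, with coefficients of the same kind.

For $T$, these functions have bounded derivatives. For $U$, the matrices again have at most two nonzero block diagonals. So the derivatives up to order $k$ have operator norm at most $C\lambda$ for $A_i$ and for the coefficient of $\zeta$, and at most $C\lambda^2$ for the rest of $A_0$.

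The derivative $\partial^\beta U$ solves the same equation as $U$, with forcing terms
$$f_i=\sum_{0\ne\beta'\le\beta}\binom\beta{\beta'}(\partial^{\beta'}A_i)\,\partial^{\beta-\beta'}U\qquad(i\ge0),$$
and likewise for $T$. Each term of $f_0$ contains at most one factor of the form $\partial^{\beta''}\zeta$. Hence $f_0$ is at worst of order $(1-s)^{-1/2}$ in every $L^q$.

Apply Hölder's inequality and Lemma 3 inductively in $|\beta|$, first to $T$ and then to $U$. Powers of $\lambda$ and of $1+|\nu|$ are absorbed by the exponential. This proves (12).

Every derivative of $z$, $T$ and $J$ now has a diffusion coefficient bounded in $L^q$, and a drift of order $(1-s)^{-1/2}$ in $L^q$. These bounds are locally uniform in $\theta$. By the BDG inequality, the processes stopped at $s_0$ converge with all derivatives in $L^q(\mathbb P;C[0,1])$ as $s_0\to1$. This proves smoothness.

*The exit probability.* We have
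$$z_s-(1-s)v=\int_0^s\big(\sigma_i\,dW^i+(\varepsilon b-\zeta+v)\,dt\big).$$
By (13), the supremum over $s$ of this process is bounded in every $L^q$, uniformly on $\mathcal D$. Since $|\varepsilon v|\le2r$, that supremum is at least $r/|\varepsilon|$ on $\mathcal E^c_\theta$. Markov's inequality concludes the proof. ∎

### The holonomy

**Lemma 6.** One can write $T_1=\mathbf c_\varepsilon(\mathcal T)$ for an even form $\mathcal T$ that is smooth on $\mathcal D$ with values in every $L^q$. It satisfies
$$\|\partial^\beta\mathcal T\|_q\le e^{C(1+|\nu|)},\qquad\mathcal T|_{\varepsilon=0}=e^{\mathcal A}.$$

*Proof.* Fix $\nu$. At $\varepsilon=0$ we have $T\equiv1$ and $\nu+z=Z$. In Itô form, (10) reads
$$\frac{T_1-1}{\varepsilon^2}=\int_0^1T\,\varepsilon^{-1}\Gamma(\varepsilon\nu,\varepsilon z)(dz)+\frac12\sum_i\int_0^1T\big(\Gamma(\sigma_i)^2+(\partial_{\sigma_i}\Gamma)(\sigma_i)\big)ds.$$
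By (11) and the antisymmetry of $R$, the last integrand vanishes at $\mu=u=0$. The bounds (12) allow us to let $\varepsilon\to0$ in both integrals. We obtain
$$\varepsilon^{-2}(T_1-1)\to\mathbf c(\mathcal A)\qquad\text{in every }L^q.\tag{14}$$

For $S\in\mathrm{Spin}(d)$, let $S_{[j]}$ be the degree $j$ part of $\mathbf c^{-1}(S)$. It vanishes for odd $j$. We claim that
$$\big|S_{[2j]}-S_{[2]}^{\wedge j}/j!\big|\le C|S-1|^{j+1}.\tag{15}$$
Near the identity, write $S=\exp\mathbf c(\eta)$ with a 2-form $\eta=O(|S-1|)$. Powers $\mathbf c(\eta)^l$ with $l<j$ have no part of degree $2j$, so $S_{[2j]}=\eta^{\wedge j}/j!+O(|\eta|^{j+1})$. This gives (15) near the identity. Elsewhere it holds by compactness.

By (14) and (15), $\varepsilon^{-2j}(T_1)_{[2j]}\to\mathcal A^{\wedge j}/j!$ in every $L^q$. Thus the smooth $L^q$-valued function $(T_1)_{[2j]}$ vanishes to order $2j$ at $\varepsilon=0$. Put $\mathcal T_{[0]}=(T_1)_{[0]}$. For $j\ge1$, Taylor's formula gives
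$$\mathcal T_{[2j]}:=\varepsilon^{-2j}(T_1)_{[2j]}=\int_0^1\frac{(1-t)^{2j-1}}{(2j-1)!}\,\big(\partial_\varepsilon^{2j}T_1\big)_{[2j]}(t\varepsilon,\nu)\,dt.$$
Smoothness and the bounds now follow from Lemma 5. ∎

## 6. Proof of Theorem 1

### The field $G$

Since $g\in\mathrm{Spin}(N_{x_0})$, the number $\operatorname{str}(g\,\mathbf c(e^I))$ vanishes unless $|I|$ is even and $I$ contains all $d_0$ directions tangent to $Y$. Hence
$$\mathsf s_\varepsilon(\eta):=\varepsilon^{-d_0}\operatorname{str}\big(g\,\mathbf c_\varepsilon(\eta)\big)$$
is a polynomial in $\varepsilon^2$, and $\mathsf s_0(\eta)=(-2i)^{d/2}\delta_Y[\eta]_Y$.

Using the local model, define
$$G(\theta;\omega_0,\dots,\omega_n)=(4\pi)^{-d/2}e^{-|v|^2/4}\,a(\varepsilon^2,y,x)\,e^{-\frac{\varepsilon^2}4\int_0^1\mathrm{scal}}\;\mathsf s_\varepsilon\big(\omega_0'(y)*J_1^n*\mathcal T\big).\tag{16}$$
By (3) and (5), for $\varepsilon>0$,
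$$G=\varepsilon^{d_1}F_\varepsilon(\exp\varepsilon\nu)\qquad\text{a.s. on }\mathcal E_\theta.\tag{17}$$

Every factor of (16) is smooth on $\mathcal D$ with values in every $L^q$. By (9), we can choose $\gamma>0$ with $|v|^2/6\ge2\gamma|\nu|^2$. For normalized forms, Leibniz's rule and Lemmas 5 and 6 give
$$\|\partial^\beta G\|_q\le e^{-2\gamma|\nu|^2}\lambda^{-n}e^{C(\lambda^2+\lambda|\nu|)}\le e^{-\gamma|\nu|^2}\lambda^{-n}e^{C\lambda^2}.$$
Take $\lambda=\sqrt{n+1}$ and use (7). By multilinearity, $G$ extends to $\mathsf C$, and
$$\|\partial^\beta G(\theta;\alpha)\|_q\le e^{-\gamma|\nu|^2}\|\alpha\|_{|\beta|+1,M},\qquad M=M(\beta,q).\tag{18}$$
By (6) and (18), identity (17) extends to $\mathsf C$ as well.

### Proof of (a)

Let $\mathcal K\subset\mathcal D$ be compact, and take $q>d+1=\dim\mathcal D$. By (18) and Sobolev embedding, each $G(\cdot\,;\omega_0,\dots,\omega_n)$ has a version with smooth sample paths, and
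$$\big\|\,\|G\|_{C^k(\mathcal K)}\big\|_q\le\frac{C^{n+1}}{\sqrt{n!}}\prod_j\|\omega_j\|_{C^{k+2}}.$$

We now find one null set that works for all chains. Let $(\varphi_i)$ be an orthonormal eigenbasis of $1+dd^*+d^*d$ on $\Omega_{\mathbb T}$, with eigenvalues $\Lambda_i$. By elliptic estimates and Weyl's law, $\sum_i\Lambda_i^{-l}\|\varphi_i\|_{C^{k+2}}<\infty$ for large $l$.

For $\mathbf i=(i_0,\dots,i_n)$, put $\varphi_{\mathbf i}=\varphi_{i_0}\otimes\dots\otimes\varphi_{i_n}$ and $\Lambda_{\mathbf i}=\prod_j\Lambda_{i_j}$. For large $M$, the random variable
$$\Xi=\sum_n\frac{\sqrt{n!}}{M^{n+1}}\sum_{\mathbf i}\Lambda_{\mathbf i}^{-l}\,\|G(\cdot\,;\varphi_{\mathbf i})\|_{C^k(\mathcal K)}$$
lies in $L^q$.

The Fourier coefficients of a chain satisfy $|\hat\alpha_n(\mathbf i)|\le C^{n+1}\Lambda_{\mathbf i}^{-l}\pi_{2l}(\alpha_n)$. So on $\{\Xi<\infty\}$ the series $\sum_{n,\mathbf i}\hat\alpha_n(\mathbf i)G(\cdot\,;\varphi_{\mathbf i})$ converges in $C^k(\mathcal K)$ for every $\alpha\in\mathsf C$, with norm at most $\Xi\|\alpha\|_{2l,CM}$. By (18), it is a version of $G(\cdot\,;\alpha)$. Countably many pairs $(k,\mathcal K)$ suffice, which proves the first assertion.

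Next, choose $\varepsilon_1>0$ with $[-\varepsilon_1,\varepsilon_1]\times K\subset\mathcal D$. Let $z^*$ be the supremum of $|z_s(\theta)|$ over this set and over $s\in[0,1]$, for a continuous version of $z$. By Lemma 5 and Kolmogorov's criterion, such a version exists and $z^*$ lies in every $L^q$.

Put $\varepsilon_K=\min\{\varepsilon_1,r/(1+z^*)\}$. Then $\{\varepsilon<\varepsilon_K\}\subset\mathcal E_\theta$, and (17) applies.

### Proof of (b)

Taylor's formula and (18) give the required estimate with $G$ in place of $\varepsilon^{d_1}F_\varepsilon$. By (17) and Hölder's inequality,
$$\|\varepsilon^{d_1}F_\varepsilon-G\|_q\le\big(\|F_\varepsilon\|_{2q}+\|G\|_{2q}\big)\,\mathbb P(\mathcal E_\theta^c)^{1/2q}.$$
By (6), (18) and Lemma 5, this is at most $\varepsilon^ke^{-\gamma|\nu|^2}\|\alpha\|_{1,M}$ for large $M$.

If $\operatorname{dist}(x,X^g)\ge r$, then $\operatorname{dist}(x,gx)$ is bounded below by compactness. The last assertion therefore follows from (6), after decreasing $\gamma$.

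### Proof of (c)

At $\varepsilon=0$ we have $d\psi_j=\omega_j''(x_0)\,ds$ and $d\chi_j=0$. Hence $\omega'_0\wedge J^n_1=\operatorname{res}(\omega_0,\dots,\omega_n)$. Substituting this and Lemma 6 into (16) gives the formula for $G_0$.

For (4) we carry out the classical Gaussian computation, as in [Bi]. For a small skew endomorphism $L$ of $T_{x_0}X$ commuting with $g$, put
$$I(L)=\int_{N_{x_0}}e^{-|\nu-g\nu|^2/4}\;\mathbb E\exp\Big(\tfrac14\int_0^1\langle LZ,dZ\rangle\Big)d\nu.$$
Split $T_{x_0}X$ into invariant planes. On each plane, $g$ is a rotation by $\phi\in[0,\pi]$, and $L$ is $\xi$ times the rotation by $\pi/2$.

Let $S$ be the area of a standard planar Brownian bridge from $0$ to $u$. Lévy's formula states that
$$\mathbb Ee^{\xi S}=\frac{\xi/2}{\sin(\xi/2)}\exp\Big(\frac{|u|^2}2\big(1-\tfrac\xi2\cot\tfrac\xi2\big)\Big),\qquad|\xi|<2\pi.$$
A plane tangent to $Y$ therefore contributes $\frac{\xi/2}{\sin(\xi/2)}$.

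On a normal plane, $\frac14\int\langle LZ,dZ\rangle=\xi S+\frac\xi4|\nu|^2\sin\phi$, with $u=(\nu-g^{-1}\nu)/\sqrt2$. Its contribution is
$$\frac{\xi/2}{\sin(\xi/2)}\int_{\mathbb R^2}\exp\Big(-|\nu|^2\frac{\xi/2}{\sin(\xi/2)}\sin\tfrac\phi2\,\sin\tfrac{\phi-\xi}2\Big)d\nu=\frac{\pi}{\sin\frac\phi2\,\sin\frac{\phi-\xi}2}.$$
Multiplying the contributions gives
$$I(L)=\frac{(4\pi)^{d_1/2}}{\det^{1/2}(1-g^N)\,\det^{1/2}(1-g^Ne^{-L^N})}\;{\det}^{1/2}\frac{L^Y/2}{\sinh(L^Y/2)}.$$

The function $I$ is a Laplace transform that is finite near $0$. It is therefore analytic, and its Taylor coefficients are the moments. We may thus substitute for $L$ the matrix $R|_Y=R^Y\oplus R^N$, which commutes with $g$ and whose entries are commuting nilpotent 2-forms. Multiplying by $(2\pi i)^{-d/2}\delta_Y$ gives (4).

### Proof of (d)

Let $\mathcal J$ be the Jacobian of the normal exponential map, so that $\mathcal J=1$ on $Y$. By Proposition 4 and the proof of (b),
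$$\mathrm{Ch}^g_\varepsilon(\alpha)=\sum_Y\int_{\{\nu\in N:\,|\varepsilon\nu|<r\}}\mathbb EG(\varepsilon,\nu;\alpha)\,\mathcal J(\varepsilon\nu)\,d\nu\,dx_0+O\big(\varepsilon^{2k}\|\alpha\|_{1,M}\big).$$
Expand the integrand in $\varepsilon$. The Gaussian bound (18) controls the remainder, and it allows the coefficients to be integrated over all of $N$.

The substitution $(\varepsilon,\nu,W)\mapsto(-\varepsilon,-\nu,-W)$ changes the signs of $v$, $z$ and $w$. It fixes $T$, $J$, $\mathcal T$, $*$ and $\mathsf s_\varepsilon$. The integrand is therefore invariant under $(\varepsilon,\nu)\mapsto(-\varepsilon,-\nu)$. Its odd Taylor coefficients are odd in $\nu$, so they integrate to zero.

### Proof of (e)

Take $n=1$, $\omega_0=(1,0)$ and $\omega_1=(0,f\,\mathrm{vol}_X)$, with $f$ real and $df_x\ne0$. Then $J_1^1=-\int_0^1f(B_s)\,ds\cdot\mathrm{vol}_X$. By (14), (16) and (b), in every $L^q$,
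$$F_\varepsilon(x)=-(2\pi i)^{-d/2}\Big(f(x)+\varepsilon\,df_x\big(\textstyle\int_0^1Z_s\,ds\big)\Big)+O(\varepsilon^2).$$
The variable $df_x(\int_0^1Z_s\,ds)$ is Gaussian with variance $|df_x|^2/6>0$. Since the limit is constant, the error depends only on the law of $F_\varepsilon$.

For the second claim, take $X=\mathbb R^d/\mathbb Z^d$ with the trivial spin structure, $\omega_0=(\mathrm{vol}_X,0)$ and $\omega=(dx^1,0)$. Put $\ell_s=\int_0^sdx^1(\circ\,dB)$. Equation (2) reads
$$dJ^j=J^{j-1}d\ell+\varepsilon^2J^{j-2}ds,$$
so $J^n=\ell^n/n!$. Hence $|F_\varepsilon|$ equals $|\ell_1|^n/n!$ times a positive constant independent of $n$.

The winding number $\ell_1$ takes the value $k\in\mathbb Z$ with probability proportional to $e^{-k^2/4\varepsilon^2}$. The single value $k=\lceil\sqrt n\,\rceil$ already gives
$$\|F_\varepsilon\|_1\ge c^{n+1}n^{n/2}/n!\ge c^{n+1}/\sqrt{n!}.$$
This completes the proof of Theorem 1. ∎
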